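\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in, letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\selfloop}{\mathsf{sl}}

\title{A Short Proof of the PTAS for Weighted Triangle-free 2-Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{Weighted Triangle-Free 2-Matching} problem (WTF2M) asks for a heaviest edge set that has degree at most two at every node and contains no cycle of length three. Its exact complexity is open. Bosch-Calvo, Grandoni, Kobayashi, and Noguchi recently showed that local search gives a PTAS, by a long case analysis that removes the forbidden triangles through graph reductions. We give a short, self-contained proof of their result that needs no graph reductions. A single local rule pairs the edges of the current solution with those of an optimal one so that every triangle in their union contains a pair. The rule can fail only in the presence of a harmless alternating $4$-cycle. Given the pairs, the averaging argument for ordinary matchings applies directly. The proof also lowers the length of the trails to be searched from $7/\eps$ to $\max\{4,2\lceil 1/\eps\rceil-1\}$.
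\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a simple undirected graph $G=(V,E,w)$ with nonnegative rational edge weights. A set $M\subseteq E$ is a \emph{$2$-matching} if every node meets at most two of its edges, and it is \emph{triangle-free} if no three of its edges form a cycle. In the \emph{Weighted Triangle-Free 2-Matching} problem (WTF2M) we look for a triangle-free $2$-matching $M$ maximizing $w(M):=\sum_{e\in M}w(e)$.

For unit weights, exact polynomial-time algorithms are due to Hartvigsen~\cite{H84,H24} and Paluch~\cite{Pal}. Bosch-Calvo, Grandoni, and Jabal Ameli~\cite{BGA} gave a much simpler polynomial-time approximation scheme (PTAS), that is, a polynomial-time $(1-\eps)$-approximation for every fixed $\eps>0$. Kobayashi and Noguchi~\cite{KN} then shortened its analysis.

For general weights, exact algorithms are known in special cases, such as subcubic graphs~\cite{HL} and graphs whose triangles are edge-disjoint~\cite{K22}. In general graphs nothing better than a $2/3$-approximation was known until Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN} obtained a PTAS. Their algorithm is a plain local search. Its analysis is an induction on the number of forbidden triangles with six cases, four of which split in two. The cases split nodes, introduce self-loops or change weights, and then carry a trail back from the modified instance.

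\subsection{Our Results and Techniques}

We give a short proof of the main result of~\cite{BGKN}.

\begin{theorem}[\cite{BGKN}]\label{thm:ptas}
WTF2M admits a PTAS.
\end{theorem}

Write $\OPT$ for an optimal solution and $\opt$ for its weight. A trail $P$ is \emph{augmenting} for a triangle-free $2$-matching $M$ if the symmetric difference $M\Delta P$ is again a triangle-free $2$-matching and $w(M\Delta P)>w(M)$. Algorithm~\ref{alg:ls} is the algorithm of~\cite{BGKN}, with the length bound $4/\eps$ in place of $7/\eps$.

\begin{algorithm}[ht]
\caption{Local search on a weighted graph $G$, with parameter $\eps\in(0,1]$.}\label{alg:ls}
\begin{algorithmic}[1]
\State $\APX\gets\emptyset$
\While{some trail $P$ with at most $4/\eps$ edges is augmenting for $\APX$}
\State $\APX\gets\APX\Delta P$
\EndWhile
\State \textbf{return} $\APX$
\end{algorithmic}
\end{algorithm}

Its approximation guarantee is the content of the next theorem.

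\begin{theorem}\label{thm:trail}
Let $\eps\in(0,1]$. In a simple weighted graph, every triangle-free $2$-matching of weight less than $(1-\eps)\opt$ has an augmenting trail with at most $4/\eps$ edges.
\end{theorem}

Let $A$ be the current solution and $B$ a better one. The usual way to split $A\Delta B$ into alternating trails is to pair, at each node, the edges of $A\setminus B$ with those of $B\setminus A$. Suppose that every triangle in $A\cup B$ contains two paired edges. Then an exchange that never keeps both edges of a pair cannot create a triangle. So we may cut the trails into short pieces and average over the pieces, with no further attention to triangles (Section~\ref{sec:average}).

To find such a pairing, we let each triangle choose the node at which two of its edges are paired. It has at most two options, and a one-line rule tells it which to avoid. If the rule excludes both options, we find an alternating $4$-cycle that can be switched in $A$ as well as in $B$. This cycle either improves $A$, or brings $B$ closer to $A$ at no loss of weight (Section~\ref{sec:main}).

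The argument proves the most general statement of~\cite{BGKN}, which allows self-loops and an arbitrary list of forbidden triangles; see Theorem~\ref{thm:general}. No earlier result is used as a black box.

\subsection{Related Work}

The work closest to our proof is the decomposition theorem of Paluch~\cite[Section~3]{Pal}, developed for her exact algorithm for unit weights. The idea of pairing (in her words, \emph{binding}) two edges of every triangle appears there. She also observes that dense five-node subgraphs can make this impossible, and she removes certain alternating $4$-cycles first. Our Lemma~\ref{lem:pairing} is thus close in content to her theorem, but the proofs differ. Hers treats the dense subgraphs in a first stage, and then grows the trails edge by edge under two binding rules while steering around a further obstruction. Ours fixes all the required pairs at once. We then use the fact that the pairs still exclude triangles after the trails are cut, which is what the weighted problem needs.

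From~\cite{BGKN} we take the algorithm, the rounding of weights, the averaging over subtrails, and the count of self-loops. The step of using a short cycle either to improve $A$ or to modify $B$ also occurs in some of their cases. Averaging over short augmentations is standard for weighted matchings, see Pettie and Sanders~\cite{PS}, and our pairings play the role of the exchange structure in the $2$-exchange systems of Feldman, Naor, Schwartz, and Ward~\cite{FNSW}.

Noguchi and Terao~\cite{NT} recently gave a short analysis of local search for $2$-matchings that avoid prescribed triangles and squares. It concerns unit weights and uses exchanges of size $2^{O(1/\eps)}$. For an application of triangle-free $2$-matchings to network design, see~\cite{BGG}.

\subsection{Preliminaries}

From now on, graphs may have self-loops but no parallel edges, and $n:=|V|$. Each edge consists of two \emph{half-edges}, one at each endpoint; both halves of a self-loop are at the same node. The degree $d_F(v)$ is the number of half-edges of $F\subseteq E$ at $v$, and $F$ is a $2$-matching if all its degrees are at most $2$. A \emph{trail} is a walk that repeats no edge. We identify a trail $P$ with its edge set, and let $\selfloop(P)$ be the number of its self-loops.

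A \emph{triangle} is the edge set of a cycle on three distinct nodes. Given a family $\calT$ of triangles, we call an edge set \emph{feasible} if it is a $2$-matching that contains no member of $\calT$.

Given feasible sets $A$ and $B$, we color the edges of $A\setminus B$ \emph{red}, those of $B\setminus A$ \emph{blue}, and those of $A\cap B$ \emph{black}. A trail is \emph{alternating} if its edges are red and blue in turn. An alternating trail $P$ is \emph{improving} if $A\Delta P$ is feasible and $w(A\Delta P)>w(A)$.

A \emph{pairing} is a collection of disjoint pairs, each consisting of a red half-edge and a blue half-edge at the same node. Two edges are \emph{partners} if some pair contains a half of each. A pairing is \emph{safe} if every triangle of $\calT$ that lies in $A\cup B$ contains two edges that are partners.

\section{Rounding the Weights and Proof of Theorem~\ref{thm:ptas}}\label{sec:round}

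Standard rounding turns Theorem~\ref{thm:trail} into a PTAS.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $W$ be the largest edge weight. We may assume $W>0$, and $W\le\opt$ because a single edge is a solution. Put $\delta:=\eps W/n$ and run Algorithm~\ref{alg:ls} with the integer weights $w'(e):=\lfloor w(e)/\delta\rfloor\le n/\eps$. A $2$-matching has at most $n$ edges, so there are at most $n^2/\eps$ improvements. Each takes time $n^{O(1/\eps)}$ by enumeration. By Theorem~\ref{thm:trail} applied to $w'$, the output satisfies
\[
w(\APX)\ge\delta\,w'(\APX)\ge(1-\eps)\,\delta\,w'(\OPT)\ge(1-\eps)(\opt-n\delta)\ge(1-\eps)^2\opt .
\]
Replacing $\eps$ by $\eps/2$ gives a $(1-\eps)$-approximation.
\end{proof}

The rest of the paper proves the following statement. It is \cite[Theorem~3]{BGKN} with an additional bound on $|P|$.

\begin{theorem}\label{thm:general}
Let $\calT$ be any family of triangles in a weighted graph, let $A$ and $B$ be feasible, and let $\eps\in(0,1]$. If $w(A)<(1-\eps)w(B)$, then there is an improving alternating trail $P$ with
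\[
|P|\le\max\{4,\,2\lceil1/\eps\rceil-1\}\qquad\text{and}\qquad |P|+2\selfloop(P)\le 7/\eps .
\]
\end{theorem}

The first bound is at most $4/\eps$, so Theorem~\ref{thm:trail} follows by forbidding all triangles and taking $B=\OPT$. For an arbitrary $\calT$, the proof above likewise gives a PTAS for finding a heaviest feasible set.

\section{Case with a Safe Pairing}\label{sec:average}

\begin{lemma}\label{lem:average}
Let $A$ and $B$ be feasible sets that have a safe pairing, and let $k\ge1$ be an integer. If $k\,w(B)>(k+1)\,w(A)$, then there is an improving alternating trail with at most $2k+1$ edges.
\end{lemma}

\begin{proof}
Add pairs until, at each node, all unpaired half-edges of $A\Delta B$ have the same color. The pairing remains safe.

Let $S$ consist of some blue edges and all their partners. We claim that $A\Delta S$ is feasible. It lies in $A\cup B$ and never contains two partners, so by safety it contains no triangle of $\calT$. Suppose that a node $v$ has $c$ black half-edges, $p$ pairs, and $q$ unpaired half-edges of $A\Delta B$. Then $d_{A\Delta S}(v)\le c+p+q$. The right-hand side equals $d_A(v)$ or $d_B(v)$, since the $q$ unpaired half-edges have the same color. This proves the claim.

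Following the pairs splits $A\Delta B$ into alternating trails. Each of them is either \emph{open}, starting and ending with an unpaired half-edge, or \emph{cyclic}, with its last half-edge paired to its first. For each such trail $Q$, with blue edges $b_1,\dots,b_m$ in order, we list the following \emph{windows}.
\begin{itemize}
\item If $Q$ is open: for each integer $j$ for which there are any, the edges $b_i$ with $j\le i<j+k$ and $1\le i\le m$, together with their partners.
\item If $Q$ is cyclic and $m>k$: for each $j\in\{1,\dots,m\}$, the edges $b_j,\dots,b_{j+k-1}$ (indices modulo $m$), together with their partners.
\item If $Q$ is cyclic and $m\le k$: the whole of $Q$, listed $k$ times.
\end{itemize}
Every window $S$ is an alternating trail with at most $2k+1$ edges, and $A\Delta S$ is feasible by the claim. Counting with multiplicity, a blue edge lies in exactly $k$ windows. A red edge lies in at most $k+1$, because it has at most two partners and they are consecutive among the $b_i$. Summing over the windows of all trails gives
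\[
\sum_S\bigl(w(A\Delta S)-w(A)\bigr)\ \ge\ k\,w(B\setminus A)-(k+1)\,w(A\setminus B)\ \ge\ k\,w(B)-(k+1)\,w(A)\ >\ 0 .
\]
Hence some window is improving.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:main}

A \emph{reversible square} is an alternating cycle $C$ on four distinct nodes such that $A\Delta C$ and $B\Delta C$ are both feasible. The next lemma contains all our reasoning about triangles. It involves no weights and is symmetric in $A$ and $B$.

\begin{lemma}\label{lem:pairing}
Any two feasible sets $A$ and $B$ have a reversible square or a safe pairing.
\end{lemma}

\begin{proof}
Assume that there is no reversible square. In this proof, ``triangle'' means a member of $\calT$ contained in $A\cup B$. Since $A$ and $B$ are feasible, every triangle has a red edge and a blue edge. If it has no black edge, then one of its edges differs in color from the other two, and we call this edge its \emph{base}.

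We say that the endpoint $u$ of a red base $uv$ is \emph{blocked} if
\[
\text{there is a node } y\notin\{u,v\} \text{ such that } uy \text{ is blue and } vy\in A .
\]
For a blue base the definition is the same, with the roles of $A$ and $B$ exchanged. By symmetry, it suffices to prove the next two claims for red bases.

\begin{claim}\label{clm:shared}
An edge is the base of at most two triangles. If it is the base of two, then neither of its endpoints is blocked.
\end{claim}

Indeed, let $uvp$ and $uvq$ be distinct triangles with red base $uv$. Then $up,uq,vp,vq$ are blue, and they are all the edges of $B$ at $u$ and $v$. So there is no third such triangle. Moreover, if $uy$ is blue then $y\in\{p,q\}$, and hence $vy\notin A$. Thus $u$ is not blocked, and the same holds for $v$.

\begin{claim}\label{clm:free}
Every base has an endpoint that is not blocked.
\end{claim}

Suppose that $uvp$ is a triangle with red base $uv$, that $u$ is blocked by $y$, and that $v$ is blocked by $z$ (see Figure~\ref{fig:square}). Thus
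\[
up,\ vp,\ uy,\ vz\ \text{ are blue},\qquad\text{and}\qquad vy,\ uz\in A .
\]
As blue edges are not in $A$, the nodes $p,y,z$ are distinct. The edges of $B$ at $u$ and $v$ are therefore exactly the four blue edges above, so $vy$ and $uz$ are red. Hence $C:=\{uy,yv,vz,zu\}$ is an alternating cycle, and switching it in $A$ or in $B$ preserves all degrees. The two new edges of $A\Delta C$ lie on its path $y\,u\,v\,z$. The two new edges of $B\Delta C$ lie on its path $z\,u\,p\,v\,y$. A $3$-cycle in a $2$-matching is a whole connected component, so no new edge lies on one. Thus $C$ is a reversible square, a contradiction.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={circle,draw,inner sep=0pt,minimum size=15pt,font=\small},
  ea/.style={very thick,red!75!black}, eb/.style={very thick,dashed,blue!75!black}]
\foreach \i/\s/\t in {1/0/{$A\cup B$},2/4.8/{$A\Delta C$},3/9.6/{$B\Delta C$}}{
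  \node[nd] (u\i) at (\s,1) {$u$};
  \node[nd] (v\i) at (\s,-1) {$v$};
  \node[nd] (y\i) at (\s-1.3,0) {$y$};
  \node[nd] (p\i) at (\s+0.7,0) {$p$};
  \node[nd] (z\i) at (\s+2,0) {$z$};
  \node at (\s+0.3,-1.7) {\t};
}
\draw[ea] (z1)--(u1)--(v1)--(y1);
\draw[eb] (y1)--(u1)--(p1)--(v1)--(z1);
\draw[ea] (u2)--(v2);
\draw[eb] (y2)--(u2) (v2)--(z2);
\draw[ea] (z3)--(u3) (v3)--(y3);
\draw[eb] (u3)--(p3)--(v3);
\end{tikzpicture}
\caption{A base $uv$ with both endpoints blocked. Red edges are solid and blue edges are dashed.}
\label{fig:square}
\end{figure}

\medskip
Now let every triangle choose one of its nodes:
\begin{itemize}
\item a triangle with a black edge chooses the node opposite to that edge;
\item any other triangle chooses an endpoint of its base that is not blocked, and two triangles with the same base choose different endpoints.
\end{itemize}
The two claims show that this is possible. At its chosen node, a triangle has one red and one blue half-edge, and we pair them. If these pairs are disjoint, they form a safe pairing.

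Suppose instead that two triangles use the same half-edge, say the half at $u$ of a red edge $uv$. Then they are $uvy$ and $uvy'$ with $y\ne y'$, both chose $u$, and $uy$ and $uy'$ are blue. Since $uv\in A$ and $d_A(v)\le2$, we may assume that $vy'\notin A$. So $vy'$ is blue, and $uv$ is the base of $uvy'$. If $vy\in A$, then $y$ blocks $u$, and $uvy'$ could not have chosen $u$. If $vy\notin A$, then $uv$ is also the base of $uvy$, and the two triangles chose different nodes. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The hypothesis forces $\eps<1$, so $k:=\lceil1/\eps\rceil-1$ is at least $1$. Since $k/(k+1)\ge1-\eps$, we have $k\,w(B)>(k+1)\,w(A)$.

We may assume that $B$ minimizes $|A\Delta B|$ among the feasible sets $B'$ with $w(B')\ge w(B)$ and $A\Delta B'\subseteq A\Delta B$. Indeed, passing to such a $B'$ preserves the hypothesis, and every alternating trail for $(A,B')$ is one for $(A,B)$. Now apply Lemma~\ref{lem:pairing}.

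If there is a reversible square $C$, then $A\Delta(B\Delta C)=(A\Delta B)\setminus C$, so $w(B\Delta C)<w(B)$ by minimality. Therefore $w(A\Delta C)-w(A)=w(B)-w(B\Delta C)>0$, and $P:=C$ is improving. It has four edges and no self-loop, so it meets both bounds.

If there is a safe pairing, Lemma~\ref{lem:average} gives an improving alternating trail $P$ with $|P|\le2k+1=2\lceil1/\eps\rceil-1$. Two consecutive edges of $P$ cannot both be self-loops, as they would be parallel. Hence $2\selfloop(P)\le|P|+1$, and
\[
|P|+2\selfloop(P)\le 4\lceil1/\eps\rceil-1\le 4/\eps+3\le 7/\eps. \qedhere
\]
\end{proof}

\end{document}
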